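# Large-time behaviour of the porous medium and fast diffusion equations with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of integrable solutions of $\partial_t^\alpha u=\Delta u^m$ in $\mathbb R^N$, where $\partial_t^\alpha$ is the Caputo derivative, for all $N\ge1$, $0<\alpha<1$ and $m>0$, $m\neq1$. Let $m_c=(N-2)_+/N$. For $m>m_c$ we prove well-posedness for finite measures and convergence to the self-similar fundamental solution, with an explicit rate. For $m=m_c$ the mass moves to the region $\log|x|\asymp t^{\alpha/m}$, where the solution is described by a time-fractional conservation law. For $m<m_c$ the profile is the $m$-th root of the Newtonian potential of the initial datum. The main tool is an estimate of the $L^1$ distance between two solutions by the Newtonian potential of the difference of their data.

## 1. Introduction

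Fix $0<\alpha<1$ and $m>0$, $m\ne1$, and write $u^m=|u|^{m-1}u$. Let $*$ denote convolution in time on $(0,t)$, and $\star$ convolution in space. Put
$$k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \ell(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad Du=\partial_t(k*u),$$
so that $k*\ell=1$. The Cauchy problem $\partial_t^\alpha u=\Delta u^m$, $u(0)=\mu$, reads
$$-\Delta u^m(t)=k(t)\mu-Du(t)\qquad\text{in }\mathcal D'(\mathbb R^N).\tag{1}$$

For the classical equation, $\alpha=1$, a basic theorem says that finite-mass solutions converge to the Barenblatt solution when $m>m_c$ [8, 16]. Uniqueness for measure data goes back to Pierre [15], and the critical exponent was studied in [9]. We settle the corresponding asymptotic problem for (1).

### Previous results

* **The linear equation.** For $m=1$, Cortázar, Quirós and Wolanski [7], extending [14], described the behaviour in the different space-time scales. They found that for $N\ge3$ the function $t^\alpha u$ converges on compact sets to a multiple of the Newtonian potential of the datum.
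* **Bounded domains.** Bonforte, Gualdani and Ibarrondo [4] proved the sharp decay rate $t^{-\alpha/m}$. Kametaka [12] identified the profile for $N\geq3$.
* **Self-similar solutions.** Gómez-Castro, Płociniczak and Vázquez [10] constructed finite-mass self-similar solutions for all $m>m_c$, after the case $N=1$, $m>1$ in [6]. They proved uniqueness of the profile for $m\ge1$ and found its Newtonian singularity at the origin.
* **General solutions in $\mathbb R^N$.** Kametaka and Kawakami [13] proved well-posedness and contraction in $L^1$. For fast diffusion they also proved conservation of mass when $m\ge m_c$, and the lower bound $\|u(t)\|_p\ge c(1+t^{\alpha/m})^{-1}$.

To our knowledge, no asymptotic profile was known for general solutions in $\mathbb R^N$ for any $m\ne1$. In particular, it was not known whether the solutions of [10] are attractors, or whether the problem with a Dirac datum has a unique solution.

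### Results

Let $\|\mu\|$ denote total variation, $G$ the fundamental solution of $-\Delta$, and $\omega=|\mathbb S^{N-1}|$. Set
$$r=\max\{1,1/m\},\qquad q_*=\frac{N}{(N-2)_+},\qquad p_*=mq_*,\qquad \gamma=\frac{\alpha}{m-1}.$$
Thus $m>m_c$ if and only if $r<q_*$. In that case put $b=\alpha/(N(m-1)+2)$.

**Definition.** A *solution* with datum $\mu$ is a bounded continuous map $u:(0,\infty)\to L^1(\mathbb R^N)$ such that $Du\in L^1(0,T;L^1)$ for all $T$ and, for a.e. $t$, $u^m(t)\in L^r$ and (1) holds. A datum is *admissible* if it belongs to $L^1$, or if $m>m_c$ and it is a finite signed measure.

For $L^1$ data these are the usual solutions; see Remark 9. Constants $C$ depend only on $N,m,\alpha$ and the exponents involved. Constants $C_A$ may also depend on $A$.

**Theorem 1 (stability through potentials).** *Every admissible datum has exactly one solution. Let $u,v$ be the solutions with admissible data $\mu,\nu$, where $\|\mu\|,\|\nu\|\le A$. Suppose that $\mu-\nu=f-\Delta\Psi$, with $f$ a finite measure and $\Psi\in L^1$. Then, with $\vartheta=(1-\alpha)\min\{1,m\}$,*
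$$\|u(t)-v(t)\|_1\le\|f\|+CA\left(\frac1{A\,t^{\alpha/m}}\int|\Psi|^{1/m}\right)^{\vartheta}\qquad(t>0).\tag{2}$$
*Moreover, if $\mu,\nu\in L^1$ have the same integral, then $\|u(t)-v(t)\|_1\to0$ as $t\to\infty$.*

**Theorem 2 (the range $m>m_c$).** *Let $m>m_c$. The solution with datum $M\delta_0$ has the form $Z_M(x,t)=t^{-Nb}U_M(xt^{-b})$. For $M>0$ it is the solution constructed in [10]. If $u$ has datum $\mu$, with $\|\mu\|\le A$ and $\mu(\mathbb R^N)=M$, then*
$$\|u(t)-Z_M(t)\|_1\le C_A\left(\int\min\{1,|x|t^{-b}\}\,d|\mu|\right)^{\theta}\qquad(t>0).\tag{3}$$
*Here $\theta=(1-\alpha)/m$ if $m>1$. If $m<1$, any positive $\theta<(1-\alpha)\frac{m-m_c}{1-m_c}$ is allowed. Furthermore,*
$$t^{Nb(1-1/p)}\|u(t)-Z_M(t)\|_p\to0\qquad(t\to\infty)\tag{4}$$
*for $1\le p<p_*$, and also for $p=\infty$ if $N=1$.*

In particular, data with a finite first moment give the rate $t^{-b\theta}$ in $L^1$. We do not claim that $\theta$ is optimal.

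Call a map $u$ from $(0,\infty)$ to a Banach space *$A$-regular* if
$$\|u(t)\|\le A,\qquad \|u(t)-u(s)\|\le A|\log(t/s)|\qquad(s,t>0).$$
Call it *regular* if this holds for some $A$.

**Theorem 3 (the critical exponent).** *Let $N\ge3$, $m=m_c$, $\beta=\alpha/m$ and $M>0$. There is exactly one regular $\rho:(0,\infty)\to L^1(\mathbb R)$ with*
$$D\rho(t)+(N-2)\,\partial_y\rho^m(t)=k(t)\frac M\omega\,\delta_0\qquad\text{in }\mathcal D'(\mathbb R),\quad t>0.\tag{5}$$
*It has the form $\rho(y,t)=t^{-\beta}V(yt^{-\beta})$, where $V\ge0$, $V=0$ on $(-\infty,0)$ and $\int V=M/\omega$. For every $u_0\in L^1(\mathbb R^N)$ with $\int u_0=M$,*
$$\int_{\mathbb R^N}\left|u(x,t)-\frac1{t^\beta|x|^N}\,V\!\left(\frac{\log|x|}{t^\beta}\right)\right|dx\to0\qquad(t\to\infty).\tag{6}$$

Let $Y$ be the kernel of $(1-\Delta)^{-1}$, and let $Y_L(x)=L^{2-N}Y(x/L)$.

**Theorem 4 (the Newtonian regime).**

*(a) Let $N\ge3$ and $0\le u_0\in L^1$, and put*
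$$S=\left(\frac{G\star u_0}{\Gamma(1-\alpha)}\right)^{1/m}.$$
*Then $t^{\alpha/m}u(t)\le CS$, and $t^\alpha u^m(t)\to S^m$ in $L^1_{\rm loc}$ as $t\to\infty$. Let $\Omega\subset\mathbb R^N$ be measurable and $1\le p<\infty$. If $S\in L^p(\Omega)$, then $t^{\alpha/m}u(t)\to S$ in $L^p(\Omega)$. Otherwise $t^{\alpha/m}\|u(t)\|_{L^p(\Omega)}\to\infty$.*

*If $u_0$ is also bounded, then $t^{\alpha/m}u(t)\to S$ in $L^p(\mathbb R^N)$ for every $p\in[1,\infty]$ with $p>p_*$. When $m<m_c$, this covers all $p\in[1,\infty]$.*

*(b) Let $N\ge2$, $m>m_c$ and $\|\mu\|\le A$. Then*
$$\left\|\frac{u^m(t)}{k(t)}-Y_{t^b}\star\mu\right\|_{q_*}\le C_A\qquad(t>0).$$

Since $Y\notin L^{q_*}(B_1)$ for $N\ge2$, part (b) shows that $U_M\notin L^p$ when $p\ge p_*$ and $M\ne0$. So the range of $p$ in (4) is optimal.

**Corollary 5.** *Let $0\le u_0\in L^1\cap L^\infty$ have mass $M>0$, and let $1\le p\le\infty$. As $t\to\infty$,*
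$$\|u(t)\|_p\sim\begin{cases}\|U_M\|_p\,t^{-Nb(1-1/p)},&p<p_*\ \text{ or }\ N=1,\\[3pt] \left(\frac{Mb}{2\pi}\,k(t)\log t\right)^{1/m},&p=\infty,\ N=2,\\[3pt] \left(\frac{Mk(t)}{(N-2)\omega}\right)^{1/m}(\omega b\log t)^{1/p_*},&p=p_*>1,\ N\ge3,\\[3pt] M,&p=p_*=1,\\[3pt] \|S\|_p\,t^{-\alpha/m},&p>p_*.\end{cases}$$

### The idea

We start from the key idea of [7]: because of the memory, the solution carries the term $k(t)\,G\star u_0$ at all times. In [7] this is read off from a convolution formula, which is unavailable here. But (1) shows that the same term is present in $u^m$, and that it is still *linear* in the datum.

To compare two solutions, we therefore subtract $k(t)\Psi$ from $u^m-v^m$, where $\Psi$ is a truncated Newtonian potential of $\mu-\nu$. Only then do we apply Kato's inequality. This yields (2), which has no need of an entropy or of a bounded fundamental solution.

## 2. Tools

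If $u$ is bounded in $L^1$ and $Du$ is integrable near $t=0$, then $k*u=1*Du$, and hence $u=\ell*Du$.

If $u$ is $A$-regular, Marchaud's formula holds:
$$Du(t)=k(t)\left[u(t)+\int_0^1\big(u(t)-u(\sigma t)\big)\kappa(\sigma)\,d\sigma\right],\qquad\kappa(\sigma)=\frac{\alpha}{(1-\sigma)^{1+\alpha}}.\tag{7}$$
Indeed, for $k_\delta=k(\cdot+\delta)$ we have
$$\partial_t(k_\delta*u)(t)=k_\delta(t)u(t)+\int_0^t|k_\delta'(t-s)|\,(u(t)-u(s))\,ds.$$
We may let $\delta\to0$ because $\kappa(\sigma)\log(1/\sigma)$ is integrable.

By (7), $Du$ is continuous and $\|Du(t)\|\le CAk(t)$. Also, if $A$-regular maps $u_j$ converge to $u$ at every $t$, then $Du_j(t)\to Du(t)$ by dominated convergence.

We use two standard Kato-type inequalities, with $\operatorname{sgn}0=0$.

**Lemma 6.** *Let $H\in L^1+L^r$ and $-\Delta H=f-g$, with $f$ a finite measure and $g\in L^1$. Then $\int g\operatorname{sgn}H\le\|f\|$.*

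*Proof.* The operator $J_n=(1-\Delta/n)^{-1}$ is convolution with a probability density, and $n(J_nH-H)=J_n(g-f)$. Let $j(s)=(|s|-\varepsilon)_+$ and $\xi=\mathbf 1_{\{|H|>\varepsilon\}}\operatorname{sgn}H$. Then $j(H)\in L^1$, and convexity gives
$$\xi\,(J_nH-H)\le j(J_nH)-j(H)\le J_nj(H)-j(H).$$
The right side has integral zero, so $\int\xi J_ng\le\|f\|$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

Let $\chi_n$ be the Mittag-Leffler probability density on $(0,\infty)$, with Laplace transform $n/(n+\lambda^\alpha)$. The $\chi_n$ form an approximate identity, and
$$\partial_t(\chi_n*k*z)=n(z-\chi_n*z).$$

**Lemma 7.** *Let $z:(0,\infty)\to L^1$ be bounded and continuous, with $Dz\in L^1(0,T;L^1)$ for all $T$. If $\int Dz(t)\operatorname{sgn}z(t)\le0$ for a.e. $t$, then $z=0$.*

*Proof.* Let $E=\|z\|_1$. Multiply $n(z-\chi_n*z)=\chi_n*Dz$ by $\operatorname{sgn}z$ and integrate in space. This gives
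$$\partial_t(\chi_n*k*E)=n(E-\chi_n*E)\le\|\chi_n*Dz-Dz\|_1 .$$
Integrate over $(0,T)$ and let $n\to\infty$. We obtain $(k*E)(T)\le0$, so $E=0$. ∎

Lemmas 6 and 7, applied with $z=u-v$ and $H=u^m-v^m$, prove the **uniqueness** assertion of Theorem 1.

We also use the classical elliptic theory [1, 2]. For $\tau>0$ and $F\in L^1\cap L^\infty$, the equation $v-\tau\Delta v^m=F$ has a unique solution $v=R_\tau F\in L^1\cap L^\infty$, and
$$\|R_\tau F\|_\infty\le\|F\|_\infty,\qquad\|(R_\tau F-R_\tau\tilde F)_+\|_1\le\|(F-\tilde F)_+\|_1 .\tag{8}$$
By the resolvent identity, $\tau\mapsto R_\tau F$ is continuous in $L^1$.

## 3. Solutions with integrable data

We give a short construction that provides the time regularity we need. It uses the homogeneity argument of Bénilan and Crandall [3]. Estimates of this type for Caputo equations appear in [4, 11].

For $m>m_c$, the rescaling
$$u_\lambda(x,t)=\lambda^{Nb}u(\lambda^bx,\lambda t)\tag{9}$$
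maps solutions to solutions. The datum of $u_\lambda$ is the image of $\mu$ under $x\mapsto\lambda^{-b}x$.

**Proposition 8.** *Let $u_0\in L^1$ with $\|u_0\|_1\le A$. There is a $CA$-regular solution $u$ with $\|u(t)\|_1\le A$, and it satisfies (1) for every $t>0$. Moreover:*

*(i) $\|(u(t)-v(t))_+\|_1\le\|(u_0-v_0)_+\|_1$ for any two such solutions, and $\|u(t)\|_\infty\le\|u_0\|_\infty$.*

*(ii) If $u_0\ge0$, then $t^\gamma u(t)$ is nondecreasing when $m>1$ and nonincreasing when $m<1$.*

*(iii) If $m>m_c$ and $1\le p<p_*$, then $\|u(t)\|_p\le C_At^{-Nb(1-1/p)}$.*

*Proof.* **Step 1: bounded data.** For $0<\varepsilon<1/2$, define $D_\varepsilon$ by (7) with the integral restricted to $(0,1-\varepsilon)$. Since $\int_0^{1-\varepsilon}\kappa=\varepsilon^{-\alpha}-1$, equation (1) with $D_\varepsilon$ in place of $D$ is
$$u(t)=R_{\varepsilon^\alpha/k(t)}\left[\varepsilon^\alpha u_0+\varepsilon^\alpha\int_0^{1-\varepsilon}u(\sigma t)\kappa(\sigma)\,d\sigma\right].\tag{10}$$
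By (8), the right side is a contraction, with constant $1-\varepsilon^\alpha$, on the complete space
$$\{u\in C_b((0,\infty);L^1):\ |u|\le\|u_0\|_\infty\}.$$
Let $u^\varepsilon$ be its fixed point. Applying (8) to (10) and taking the supremum in $t$ shows that these fixed points satisfy (i).

The truncation is invariant under dilations of time, and $m\gamma=\gamma+\alpha$. Hence $\lambda^\gamma u^\varepsilon(\lambda t)$ is the fixed point with datum $\lambda^\gamma u_0$. Together with (i), this gives (ii) and
$$\|u^\varepsilon(\lambda t)-u^\varepsilon(t)\|_1\le2A|\lambda^\gamma-1|.$$
Subdividing $[s,t]$ geometrically, we obtain $\|u^\varepsilon(t)-u^\varepsilon(s)\|_1\le2|\gamma|A|\log(t/s)|$.

Let $\varepsilon'<\varepsilon$. Then $u^{\varepsilon'}$ satisfies (10) with $u_0$ replaced by
$$u_0-\int_{1-\varepsilon}^{1-\varepsilon'}\big(u^{\varepsilon'}(t)-u^{\varepsilon'}(\sigma t)\big)\kappa(\sigma)\,d\sigma .$$
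The integral has $L^1$ norm at most $CA\varepsilon^{1-\alpha}$. Therefore $d=\sup_t\|u^\varepsilon(t)-u^{\varepsilon'}(t)\|_1$ satisfies
$$d\le\varepsilon^\alpha\, CA\varepsilon^{1-\alpha}+(1-\varepsilon^\alpha)d,$$
so $d\le CA\varepsilon^{1-\alpha}$.

Thus $u^\varepsilon$ converges to a bounded, $CA$-regular function $u$ satisfying (i) and (ii). Also $D_\varepsilon u^\varepsilon(t)\to Du(t)$ in $L^1$ and $(u^\varepsilon)^m(t)\to u^m(t)$ in $L^r$. Hence (1) holds for every $t$.

**Step 2: (iii) for bounded data.** By (9) we may take $t=1$. By (1), the function $w=u^m(1)$ satisfies
$$w=Y\star\big(k(1)u_0-Du(1)\big)+Y\star w.\tag{11}$$
Since $Y\in L^q$ for $1\le q<q_*$, Young's inequality gives
$$\|w\|_q\le CA+C\|w\|_r\qquad(r<q<q_*).$$
If $m<1$, then $\|w\|_r\le A^m$. If $m>1$, Hölder's inequality and $\int|w|^{1/m}\le A$ give $\|w\|_1\le C_A\|w\|_q^a$ with $a<1$, and $\|w\|_q$ is finite. In both cases $\|w\|_q\le C_A$. This is (iii) for $p=mq$. Smaller $p$ follow by interpolation with $L^1$.

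**Step 3: passage to the limit.** Suppose that data $\mu_j\in L^1\cap L^\infty$ with $\|\mu_j\|_1\le A$ converge to $\mu$ in distributions. Suppose also that their solutions $u_j(t)$ converge in $L^1$ to some $u(t)$, for every $t$.

Then $u$ is $CA$-regular and $Du_j(t)\to Du(t)$. Moreover $u_j^m(t)\to u^m(t)$ in $L^r$. This is immediate for $m<1$, and follows from (iii) by interpolation for $m>1$. So $u$ is a solution with datum $\mu$, satisfies (1) for every $t$, and inherits (iii).

By (i), this applies to every $u_0\in L^1$. Properties (i) and (ii) pass to the limit. ∎

**Remark 9 (other notions of solution).** For $u_0\in L^1\cap L^\infty$, every bounded distributional solution $v\in L^\infty(0,T;L^1)$ of $v=u_0+\Delta(\ell*v^m)$ equals $u$. We adapt the argument of [5].

Put $z=u-v$, $h=u^m-v^m$ and $Q_\delta=(\delta-\Delta)^{-1}$. Then
$$n(Q_\delta z-\chi_n*Q_\delta z)=\chi_n*(\delta Q_\delta h-h).$$
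Multiply by $z$ and integrate over $\mathbb R^N\times(0,T)$. The left side is nonnegative, since $\chi_n*$ is an $L^2$ contraction commuting with $Q_\delta^{1/2}$. Letting $n\to\infty$ gives $\iint zh\le\iint z\,\delta Q_\delta h$. For a.e. $t$ we have $h(t)\in L^r\cap L^\infty$, so $\|\delta Q_\delta h(t)\|_\infty\to0$, boundedly, as $\delta\to0$. Hence $\iint zh=0$ and $z=0$.

Consequently, any construction that gives bounded distributional solutions for bounded data and is $L^1$-contractive, such as that of [13], yields our solutions.

## 4. The stability estimate

We prove (2) for any two $CA$-regular solutions that satisfy (1) for all $t$ and have $L^1$ norms at most $A$. This covers $L^1$ data. It will also cover the solutions with measure data constructed in Section 5.

Put
$$z=u-v,\qquad h=u^m-v^m,\qquad E(t)=\|z(t)\|_1,\qquad\eta(t)=\frac1{At^{\alpha/m}}\int|\Psi|^{1/m}.$$
We may assume that $\eta$ is finite. Fix $t>0$.

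**Step 1: subtract the potential.** By (1), the function $H=h(t)-k(t)\Psi$ satisfies $-\Delta H=k(t)f-Dz(t)$. With $\xi=\operatorname{sgn}H$, Lemma 6 gives
$$\int\xi\,Dz(t)\le k(t)\|f\|.\tag{12}$$

**Step 2: $\xi$ is almost the sign of $z(t)$.** Outside the set $\Omega=\{|h(t)|\le k(t)|\Psi|\}$ we have $\xi=\operatorname{sgn}z(t)$. Hence
$$0\le e:=E(t)-\int\xi z(t)\le2\int_\Omega|z(t)|\le4A.$$
If $m>1$, then $|z|\le C|h|^{1/m}$, so $e\le CA\eta(t)$. If $m<1$, then $|z|\le m^{-1}|h|(|u|+|v|)^{1-m}$, and Hölder's inequality gives
$$e\le Ck(t)\|\Psi\|_{1/m}A^{1-m}\le CA\eta(t)^m.$$
In both cases,
$$e\le CA\,\eta(t)^{\min\{1,m\}}.\tag{13}$$

**Step 3: a fractional differential inequality.** For $0<\sigma<1$ put
$$d(\sigma)=E(t)-E(\sigma t)-\int\xi\,\big(z(t)-z(\sigma t)\big).$$
Since $\int\xi z(\sigma t)\le E(\sigma t)$, we have $d(\sigma)\le e$. By regularity, we also have $d(\sigma)\le CA\log(1/\sigma)$.

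Apply (7) to both $E$ and $z$. For $0<\delta\le1/2$, use the first bound on $(0,1-\delta)$ and the second on $(1-\delta,1)$:
$$DE(t)-\int\xi\,Dz(t)=k(t)\left[e+\int_0^1d(\sigma)\kappa(\sigma)\,d\sigma\right]\le k(t)\left[e\delta^{-\alpha}+CA\delta^{1-\alpha}\right].$$
Take $\delta=e/(8A)$, or let $\delta\to0$ if $e=0$. By (12) and (13),
$$DE(t)\le k(t)\|f\|+CA\,k(t)\eta(t)^\vartheta\qquad\text{for all }t>0.\tag{14}$$

**Step 4: integrate.** The function $k\eta^\vartheta$ is a multiple of $t^{-\alpha-\alpha\vartheta/m}$, and
$$\alpha+\alpha\vartheta/m\le\alpha(2-\alpha)<1.$$
Thus $\ell*(k\eta^\vartheta)=C\eta^\vartheta$. Convolving (14) with $\ell$ proves (2).

**Data of equal mass.** Bounded harmonic functions are constant. By the Hahn–Banach theorem, $\Delta C_c^\infty$ is therefore dense in $\{F\in L^1:\int F=0\}$. So if $\mu,\nu\in L^1$ have the same integral, we can take $\Psi\in C_c^\infty$ with $\|f\|$ arbitrarily small. Letting $t\to\infty$ in (2) gives $\|u(t)-v(t)\|_1\to0$. ∎

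## 5. Measure data and the proof of Theorem 2

Let $m>m_c$. Fix a radial mollifier $\zeta\in C_c^\infty(B_1)$ and put $K=G-G\star\zeta$. By the mean value property, $K$ is supported in $\overline B_1$. It belongs to $W^{1,1}$ and to $L^q$ for every $q<q_*$, in particular to $L^r$. Every finite measure $\nu$ satisfies
$$\nu=\zeta\star\nu-\Delta(K\star\nu).\tag{15}$$

**Existence.** Let $\mu$ be a finite measure, let $\zeta_j=j^N\zeta(j\,\cdot)$, and let $u_j$ be the solution with datum $\zeta_j\star\mu$. Given $\varepsilon>0$, write $\mu=\mu'+\mu''$ with $\mu'$ compactly supported and $\|\mu''\|\le\varepsilon$. By (15), estimate (2) applies to $u_i$ and $u_j$ with
$$\Psi=(\zeta_i-\zeta_j)\star K\star\mu',\qquad f=(\zeta_i-\zeta_j)\star(\zeta\star\mu'+\mu'').$$
As $i,j\to\infty$, we have $\limsup\|f\|\le2\varepsilon$. Also $\Psi\to0$ in $L^r$, with supports in a fixed ball, so $\int|\Psi|^{1/m}\to0$. Hence $u_j(t)$ is a Cauchy sequence in $L^1$ for each $t$.

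By Step 3 of Proposition 8, the limit is a $C\|\mu\|$-regular solution with datum $\mu$ and $L^1$ norm at most $\|\mu\|$. It satisfies Proposition 8(iii), and (11) with $\mu$ in place of $u_0$. Section 4 applies to it. This completes the proof of Theorem 1.

**The fundamental solution.** The datum $M\delta_0$ is invariant under (9). By uniqueness, $Z_M$ is self-similar.

Conversely, let $v=t^{-Nb}U(|x|t^{-b})$ be any distributional solution of (1) with datum $M\delta_0$ whose profile is nonnegative, nonincreasing and of mass $M>0$. The solutions of [10] are of this kind. For $s<t$ we have $v(t)\ge(s/t)^{Nb}v(s)$. Therefore
$$\|v(t)-v(s)\|_1=2\|(v(s)-v(t))_+\|_1\le2NbM\log(t/s),$$
so $v$ is regular.

Also $v^m(t)\in L^r$. This is clear for $m<1$. For $m>1$ it holds because $v^m(t)$ is locally integrable, while $v(t)$ is integrable and bounded away from the origin. Thus $v$ is a solution in our sense, and $v=Z_M$. In particular, such a profile is unique also when $m_c<m<1$.

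**Proof of (3).** By (9) it suffices to treat $t=1$. Put
$$\varepsilon=\int\min\{1,|x|\}\,d|\mu|\le A,\qquad\nu=\mu|_{B_1}-\mu(B_1)\delta_0,\qquad\Psi=K\star\nu.$$
Then $\|\mu-M\delta_0-\nu\|\le2\varepsilon$. Since $\zeta,K\in W^{1,1}$,
$$\|\zeta\star\nu\|_1+\|\Psi\|_1\le C\int_{B_1}|x|\,d|\mu|\le C\varepsilon .$$
By (15), $\mu-M\delta_0=f-\Delta\Psi$ with $\|f\|\le C\varepsilon$.

If $m>1$, then $\int|\Psi|^{1/m}\le C\varepsilon^{1/m}$, because $\Psi$ is supported in $\overline B_2$.

If $m<1$, take $1/m<q<q_*$ and interpolate with $\|\Psi\|_q\le CA$:
$$\|\Psi\|_{1/m}\le C_A\varepsilon^a,\qquad a=\frac{m-1/q}{1-1/q}.$$
As $q\uparrow q_*$, the exponent $a$ increases to $(m-m_c)/(1-m_c)$. In both cases, (2) gives (3).

**Proof of (4).** By (3) and dominated convergence, $u_\lambda(1)\to U_M$ in $L^1$ as $\lambda\to\infty$. By Proposition 8(iii) and interpolation, the convergence holds in $L^p$ for all $p<p_*$. This is (4).

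If $N=1$, then $Y,Y'\in L^1\cap L^\infty$. By (11), the functions $u_\lambda^m(1)$ are then uniformly bounded and uniformly Lipschitz. They converge in $L^r$, hence uniformly. This gives the case $p=\infty$. ∎

## 6. Proof of Theorem 4

**Part (a).** Put $\Phi=G\star u_0$. For large finite $q$, convolution with $G$ is bounded from $L^1$ to $L^1+L^q$, and this space contains no nonzero harmonic function. Hence (1) gives
$$u^m(t)=G\star\big(k(t)u_0-Du(t)\big).\tag{16}$$
Convolving in time with $\ell$ and with $1$, we obtain
$$\ell*u^m=\Phi-G\star u\le\Phi,\qquad\int_0^tu^m\,ds=\Phi\int_0^tk\,ds-\big(k*(G\star u)\big)(t).\tag{17}$$

We first combine the Green function with monotonicity in time, as in [4]. By Proposition 8(ii), $u(s)\ge2^{-|\gamma|}u(t)$ for $s\in[t/2,t]$ if $m<1$, and for $s\in[t,2t]$ if $m>1$. The first relation in (17), at time $t$ or $2t$ respectively, gives
$$u^m(t)\le Ct^{-\alpha}\Phi.\tag{18}$$

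Let $X=L^1(B_R)$ or, if $u_0$ is bounded, $X=L^\infty(\mathbb R^N)$. We claim that $\|G\star u(t)\|_X$ is bounded and tends to $0$. For bounded data this follows from Proposition 8(i), (18), and the inequality
$$\|G\star u\|_\infty\le C\|u\|_1^{2/N}\|u\|_\infty^{1-2/N}.$$
For general data it follows by approximation, using the $L^1$ contraction and the boundedness of $G\star:L^1\to L^1(B_R)$.

Consequently $\|k*(G\star u)(t)\|_X=o(t^{1-\alpha})$. By the second relation in (17), for each fixed $\lambda>1$,
$$a(t):=\frac{\int_t^{\lambda t}u^m\,ds}{\int_t^{\lambda t}k\,ds}\to\Phi\quad\text{in }X.$$

The function $a(t)$ is a weighted average of $W=u^m/k$ over $[t,\lambda t]$. Moreover $t^\gamma W(t)=\Gamma(1-\alpha)(t^\gamma u(t))^m$ is monotone in $t$. Hence
$$\lambda^{-|\gamma|}\min\{a(t/\lambda),a(t)\}\le W(t)\le\lambda^{|\gamma|}\max\{a(t/\lambda),a(t)\}.$$
Letting $t\to\infty$ and then $\lambda\downarrow1$ shows that $W(t)\to\Phi$ in $X$. This proves the convergence in $L^1_{\rm loc}$, and uniform convergence for bounded data.

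Every sequence $t_j\to\infty$ now has a subsequence along which $t^{\alpha/m}u\to S$ a.e. The assertions about $L^p(\Omega)$ follow from (18) with dominated convergence, and from Fatou's lemma. Finally, if $u_0\in L^1\cap L^\infty$, then $\Phi\in L^q$ for all $q>q_*$, so $S\in L^p$ for $p>p_*$.

**Part (b).** Since $Nbm=\alpha+(N-2)b$, the estimate is invariant under (9). So take $t=1$. By (11),
$$u^m(1)-k(1)\,Y\star\mu=Y\star u^m(1)-Y\star Du(1).$$
By Young's inequality, convolution with $Y$ maps $L^q$ into $L^{q_*}$ for every $q\in(1,q_*)$. By Proposition 8(iii), $\|u^m(1)\|_q\le C_A$ for $q\in(r,q_*)$. It remains to bound $Du(1)$ in $L^q$ for some $q>1$ close to $1$.

Fix $p\in(1,p_*)$ and let $1/q=1-a+a/p$ with $0<a<1$. Interpolating between regularity in $L^1$ and Proposition 8(iii) gives
$$\|u(1)-u(\sigma)\|_q\le C_A|\log\sigma|^{1-a}\sigma^{-aNb}\qquad(0<\sigma<1).$$
This is integrable against $\kappa$ if $a<1-\alpha$ and $aNb<1$. For small $a$, formula (7) therefore gives $\|Du(1)\|_q\le C_A$. ∎

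## 7. Proof of Theorem 3

**Uniqueness for (5).** Let $\rho_1,\rho_2$ be regular solutions, and put $z=\rho_1-\rho_2$ and $H=\rho_1^m(t)-\rho_2^m(t)$. Then $H\in L^{1/m}(\mathbb R)$ and $(N-2)H'=-Dz(t)\in L^1$. So $H$ is absolutely continuous and vanishes at $\pm\infty$. Therefore
$$\int Dz(t)\operatorname{sgn}z(t)=-(N-2)\int|H|'=0.$$
Lemma 7 gives $z=0$.

**Rescaling.** By the last assertion of Theorem 1, it suffices to prove (6) for a single datum of mass $M$. Choose $u_0$ nonnegative, bounded and radial. Then $u\ge0$, and $u$ is radial by uniqueness.

As in the classical critical case [9], we pass to the variable $\log|x|$. For radial $F\in L^1(\mathbb R^N)$ define
$$(P_\lambda F)(y)=\lambda^\beta e^{Ns}F(e^s),\qquad s=\lambda^\beta y.$$
Then $\|P_\lambda F\|_{L^1(\mathbb R)}=\|F\|_1/\omega$. Put
$$\rho_\lambda(t)=P_\lambda u(\lambda t),\qquad F_\lambda(t)=k(t)P_\lambda u_0-D\rho_\lambda(t).$$
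The maps $\rho_\lambda$ are $CM$-regular, so $\|F_\lambda(t)\|_1\le CMk(t)$. Also,
$$F_\lambda(t)=\lambda^\alpha P_\lambda\big(k(\lambda t)u_0-(Du)(\lambda t)\big).$$
Since $Nm=N-2$ and $\beta m=\alpha$, we have $\rho_\lambda^m(y,t)=\lambda^\alpha e^{(N-2)s}u^m(e^s,\lambda t)$.

Newton's formula for a radial function is
$$(N-2)(G\star F)(x)=\int_0^\infty\max\{|x|,R\}^{2-N}F(R)R^{N-1}\,dR .$$
It turns (16) into
$$(N-2)\rho_\lambda^m(t)=\Theta_\lambda\star F_\lambda(t),\qquad\Theta_\lambda(y)=\min\{1,e^{(N-2)\lambda^\beta y}\}.\tag{19}$$
Here $0\le\Theta_\lambda\le1$, and $\Theta_\lambda'$ is an approximate identity as $\lambda\to\infty$.

**Compactness.** By (19), for each $t$ the functions $\rho_\lambda^m(t)$ are bounded in $L^\infty$ and in total variation, uniformly in $\lambda$. Since $1/m>1$, the same holds for $\rho_\lambda(t)$.

Apply Helly's theorem at rational times and use the uniform regularity in $t$. Every sequence $\lambda\to\infty$ then has a subsequence along which
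$$\rho_\lambda(t)\to\rho(t)\quad\text{in }L^1_{\rm loc}(\mathbb R)\text{ for every }t>0.$$
By Fatou's lemma, $\rho$ is regular with values in $L^1(\mathbb R)$. By (7), $D\rho_\lambda(t)\to D\rho(t)$ in $L^1_{\rm loc}$. Also $P_\lambda u_0\to(M/\omega)\delta_0$. Differentiating (19) in $y$ and passing to the limit, using the $L^1$ bound on $F_\lambda(t)$, we obtain (5).

**No mass is lost.** The function $\rho^m(t)$ has bounded variation and belongs to $L^{1/m}$, so it vanishes at $\pm\infty$. Integrating (5) over $\mathbb R$ gives $\int D\rho(t)=k(t)M/\omega$. Convolving with $\ell$ gives $\int\rho(t)=M/\omega$.

Since $\rho_\lambda\ge0$ and $\int\rho_\lambda(t)\le M/\omega$, the convergence holds in $L^1(\mathbb R)$. By uniqueness, the whole family converges as $\lambda\to\infty$.

**Conclusion.** The identity $\rho_{a\lambda}(y,t)=a^\beta\rho_\lambda(a^\beta y,at)$ shows that $\rho(y,t)=t^{-\beta}V(yt^{-\beta})$, with $V=\rho(1)$. By (18),
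$$\omega\int_{-\infty}^0\rho_\lambda(y,1)\,dy=\int_{B_1}u(x,\lambda)\,dx\to0,$$
so $V=0$ on $(-\infty,0)$. Finally, the integral in (6) equals $\omega\|\rho_\lambda(1)-V\|_1$ with $\lambda=t$, and this tends to $0$. ∎

The Dirac mass in (5) forces $V(0+)^m=M/\big((N-2)\,\omega\,\Gamma(1-\alpha)\big)$. Thus, at its inner edge, the profile in (6) matches the Newtonian profile $(Mk(t)G)^{1/m}$.

## 8. Proof of Corollary 5

The first, fourth and fifth cases follow from Theorems 2, 3 and 4(a), respectively. In the other two cases $\|u\|_{p_*}^m=\|u^m\|_{q_*}$. By Theorem 4(b) with $L=t^b$, it suffices to show that $\|Y_L\star u_0\|_{q_*}\sim M\Lambda(L)$ as $L\to\infty$, where
$$\Lambda(L)=\frac{\log L}{2\pi}\quad(N=2),\qquad\Lambda(L)=\frac{(\omega\log L)^{1/q_*}}{(N-2)\omega}\quad(N\ge3).$$

The kernel $Y_L$ is radially decreasing, and we regard it as a function of the radius. Let $Y_L^\flat=\min\{Y_L,Y_L(1)\}$. Since $|\nabla Y_L|\le C|x|^{1-N}$, the difference $Y_L-Y_L^\flat$ is bounded in $L^1$ uniformly in $L$. Hence
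$$\|Y_L\star u_0\|_{q_*}\le M\|Y_L^\flat\|_{q_*}+O(1).$$
In the other direction, for each $R>0$,
$$(Y_L\star u_0)(x)\ge Y_L(|x|+R)\int_{B_R}u_0 .$$
Since $Y\sim G$ at the origin and $Y$ decays exponentially, both $Y_L^\flat$ and $Y_L(|\cdot|+R)$ have $L^{q_*}$ norm asymptotic to $\Lambda(L)$. Let $L\to\infty$ and then $R\to\infty$. ∎

## References

1. Ph. Bénilan, H. Brezis, M. G. Crandall, *A semilinear equation in $L^1(\mathbb R^N)$*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).
2. Ph. Bénilan, M. G. Crandall, *The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$*, Indiana Univ. Math. J. 30 (1981).
3. Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
4. M. Bonforte, M. Gualdani, P. Ibarrondo, *Time-fractional porous medium type equations. Sharp time decay and regularization*, arXiv:2401.03234.
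5. H. Brezis, M. G. Crandall, *Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$*, J. Math. Pures Appl. 58 (1979).
6. J. Caballero, H. Okrasińska-Płociniczak, Ł. Płociniczak, K. Sadarangani, *Barenblatt solutions for the time-fractional porous medium equation: approach via integral equations*, arXiv:2507.19217.
7. C. Cortázar, F. Quirós, N. Wolanski, *A heat equation with memory: large-time behavior*, J. Funct. Anal. 281 (2021).
8. A. Friedman, S. Kamin, *The asymptotic behavior of gas in an $n$-dimensional porous medium*, Trans. Amer. Math. Soc. 262 (1980).
9. V. A. Galaktionov, L. A. Peletier, J. L. Vázquez, *Asymptotics of the fast-diffusion equation with critical exponent*, SIAM J. Math. Anal. 31 (2000).
10. D. Gómez-Castro, Ł. Płociniczak, J. L. Vázquez, *Self-similar solutions to the time-fractional Porous-Medium Equation*, arXiv:2604.09281.
11. L. I. Ignat, *Energy methods and optimal decay for time-fractional equations*, arXiv:2611.07185.
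12. M. Kametaka, *Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods*, arXiv:2611.09858.
13. M. Kametaka, T. Kawakami, *Existence and uniqueness of $L^1$-solutions to time-fractional nonlinear diffusion equations*, arXiv:2601.15618.
14. J. Kemppainen, J. Siljander, V. Vergara, R. Zacher, *Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\mathbb R^d$*, Math. Ann. 366 (2016).
15. M. Pierre, *Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure*, Nonlinear Anal. 6 (1982).
16. J. L. Vázquez, *Asymptotic behaviour for the porous medium equation posed in the whole space*, J. Evol. Equ. 3 (2003).
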